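\documentclass[10pt]{article}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{step}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bmac}{b^{\mathrm{mac}}}
\newcommand{\bblk}{b^{\mathrm{blk}}}
\newcommand{\bcol}{b^{\mathrm{col}}}

\begin{document}

\title{Stochastic Immersed Boundary Problems in Two Dimensions:\\ Hydrodynamic Limit, Entropic Tension, and Error Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
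\maketitle

\begin{abstract}
We study a closed chain of $N$ markers and springs in a thermally fluctuating 2-D Stokes fluid. The chain is coupled to the fluid only through a regularized $\delta$-function, as in the stochastic immersed boundary method. Starting from local equilibrium, we prove that as $N\to\infty$ it converges to a solution of the Stokes immersed boundary (Peskin) problem, for as long as that solution is classical. The error is bounded by a negative power of $N$ outside an event of stretched-exponentially small probability. The spring potential need not be convex. The limiting tension is the derivative of the free energy of the chain, and it is always positive and increasing. The limit is therefore well-posed even for compressed springs, for which the formal continuum model is backward parabolic. No a priori bound on the motion of the chain is assumed.
\end{abstract}

\section{Introduction}
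In the immersed boundary method \cite{Peskin}, an elastic structure is represented by markers that exchange force and velocity with a fluid through a regularized $\delta$-function. At the scale of polymers and cells the fluid also carries thermal noise. This leads to the stochastic immersed boundary method of Atzberger, Kramer and Peskin \cite{AKP} and to its overdamped form \cite{Delong,TA}, which is a regularized version of the bead--spring model of Zimm \cite{Zimm}.

Two questions arise. What does the stochastic method converge to as the number of markers grows? Can the continuum immersed boundary problem, including its tension law, be derived from a microscopic model? In this paper we answer both for a closed string in a 2-D Stokes fluid.

\subsection{The 2-D Stokes immersed boundary problem}
Let $\T=\R/\mathbb Z$, and let $Y(s,t)\in\R^2$ be the position of the material point $s\in\T$. Write $Y'=\partial_sY$. The un-regularized problem with tension law $\mathcal T$ is
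\[
-\Delta u+\nabla p=\int_\T F_Y\,\delta(x-Y(s,t))\,ds,\quad \dv u=0,\quad \partial_tY=u(Y,t),\quad F_Y=\partial_s\Big(\mathcal T(|Y'|)\frac{Y'}{|Y'|}\Big).
\]
Its contour dynamic form is
\begin{equation}\label{contour}
\partial_tY(s,t)=\int_\T G(Y(s,t)-Y(s',t))F_Y(s',t)\,ds',\qquad G(x)=\frac1{4\pi}\Big(-\ln|x|\,Id+\frac{x\otimes x}{|x|^2}\Big).
\end{equation}
A \emph{classical solution} on $[0,T]$ is a solution $Y\in C^1([0,T];C^3(\T))$ that is well-stretched, meaning that for some $\lambda>0$,
\begin{equation}\label{stretch}
|Y(s,t)-Y(s',t)|\ge\lambda|s-s'|,\qquad s,s'\in\T,\ t\in[0,T].
\end{equation}

The analysis of \eqref{contour} began with Lin and Tong \cite{LT} and Mori, Rodenberg and Spirn \cite{MRS} in the Hookean case, and with Rodenberg \cite{Rod} for general tension. Suppose $\mathcal T$ is smooth and $\mathcal T,\mathcal T'>0$ on $(0,\infty)$. Cameron and Strain \cite{CS} showed that every well-stretched $Y_0$ with $Y_0'\in\dot B^{1/2}_{2,1}$ then generates a unique local solution, which is smooth for $t>0$. It is thus classical after any positive time. Solutions near circles are global \cite{GH}. See \cite{TW} for the Navier--Stokes case.

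On the approximation side, Mori \cite{Mori} proved convergence of the velocity for a prescribed string and treated a small-amplitude dynamic model. Milewski and Peskin \cite{MP} proved convergence for one particle with a kernel of fixed width. The work closest to ours is that of Tong \cite{Tong}, who introduced the deterministic $\varepsilon$-regularized problem for a Hookean string. He proved its convergence to \eqref{contour} either after removing high frequencies, or assuming that the regularized strings stay uniformly well-stretched and bounded in $H^{2+\theta}$. Thermal noise destroys both of these properties.

\subsection{The stochastic regularized problem}
Let $X_j\in\R^2$, $j\in\mathbb Z/N\mathbb Z$, be the markers, with labels $s_j=j/N$. Define the bonds, the elastic energy and the forces by
\[
r_j=N(X_{j+1}-X_j),\qquad E=\frac1N\sum_jV(r_j),\qquad F_j=-\nabla_{X_j}E=\nabla V(r_j)-\nabla V(r_{j-1}).
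\]
Let $\phi\in C^1_c(\R^2)$ be even with integral one, and put $\delta_\varepsilon=\varepsilon^{-2}\phi(\cdot/\varepsilon)$. With $\dot{\mathcal W}$ a matrix-valued space-time white noise and $\Theta>0$ fixed, the model is
\[
-\Delta u+\nabla p=\sum_jF_j\,\delta_\varepsilon(x-X_j)+\sqrt{2\Theta/N}\,\dv\dot{\mathcal W},\qquad \dv u=0,\qquad \dot X_j=(\delta_\varepsilon*u)(X_j).
\]
Eliminating the fluid gives
\begin{equation}\label{sde}
dX_j=\sum_kM_{jk}F_k\,dt+\sqrt{2\Theta/N}\,d\mathcal B_j,\qquad d\langle\mathcal B_j,\mathcal B_k\rangle=M_{jk}\,dt,
\end{equation}
where $M_{jk}=G^\varepsilon(X_j-X_k)$ and $G^\varepsilon=\delta_\varepsilon*\delta_\varepsilon*G$.

In an unbounded plane the noise is defined only up to a common translation. We therefore take as state space the set $\Omega_N$ of configurations of distinct points modulo translations. Through the bonds, $\Omega_N$ is an open subset of full measure of $\{r:\sum_jr_j=0\}$, and we give it the measure $dr_1\cdots dr_{N-1}$. By a solution of \eqref{sde} we mean the diffusion on $\Omega_N$ with generator
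\begin{equation}\label{gen}
\sum_{j,k}M_{jk}F_k\cdot\nabla_{X_j}+\frac\Theta N\sum_{j,k}M_{jk}:\nabla_{X_j}\nabla_{X_k}.
\end{equation}

The factor $1/N$ in the temperature is the hydrodynamic scaling. If $N\varepsilon$ is constant, then in the variables $Nx$ and $Nt$ the springs, the kernel and the temperature $\Theta$ do not depend on $N$.

\subsection{Main results}
We make the following assumptions.
\begin{itemize}
\item[(V)] $V(r)=\mathcal V(|r|)$ with $\mathcal V\in C^2([0,\infty))$, and $c\ell-C\le\mathcal V'(\ell)\le C(1+\ell)$ for some $c,C>0$.
\item[(K)] For some fixed $a_0\ge1$ we have $\varepsilon\ge N^{-a_0}$, and one of the following holds:
\begin{itemize}
\item[(a)] $\varepsilon\le a_0/N$, and $|\hat\phi(\xi)|\ge c(1+|\xi|)^{-m}$ for some $c>0$ and $m\in\mathbb N$;
\item[(b)] $\varepsilon\le N^{-1-1/a_0}$, with no further condition on $\phi$.
\end{itemize}
\end{itemize}
Assumption (V) allows springs with a rest length, $\mathcal V(\ell)=\frac k2(\ell-\ell_0)^2$, as well as multi-well springs. Case (a) holds, for example, for $\phi=\frac7\pi(1-|x|)_+^4(1+4|x|)$ with $m=5$ \cite{Wendland}.

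The equilibrium law of one bond pulled by a force $\tau\in\R^2$ has density
\[
\pi_\tau(r)=e^{(\tau\cdot r-V(r)-W^*(\tau))/\Theta},\qquad W^*(\tau)=\Theta\ln\int_{\R^2}e^{(\tau\cdot r-V(r))/\Theta}\,dr.
\]
Its mean is $\nabla W^*(\tau)$ and its covariance is $\Theta\nabla^2W^*(\tau)>0$. Since $W^*$ is smooth, radial and superlinear, its Legendre transform $W$, the free energy, is smooth and radial with positive Hessian. We define the \emph{entropic tension} $\mathcal T_\Theta$ by
\begin{equation}\label{tension}
\nabla W(y)=\mathcal T_\Theta(|y|)\,\frac y{|y|}.
\end{equation}
Thus $\mathcal T_\Theta>0$ and $\mathcal T_\Theta'>0$ on $(0,\infty)$.

Given a classical solution $Y$ with this tension, set
\[
y_j=N(Y(s_{j+1},t)-Y(s_j,t)),\qquad \tau_j=\nabla W(y_j),\qquad \psi_t=\prod_j\pi_{\tau_j}(r_j).
\]
The \emph{local Gibbs state} $\nu_t$ is the probability measure on $\Omega_N$ with density proportional to $\psi_t$. To compare the chain with $Y$, we translate it so that $X_0(t)=Y(0,t)$, and we write $\dist(X,Y)=\max_j|X_j-Y(s_j)|$.

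\begin{theorem}[Global well-posedness]\label{thm:wp}
Assume \textup{(V)}. For all $N\ge3$, $\varepsilon>0$ and every initial law on $\Omega_N$, \eqref{sde} has a solution that is unique in law and stays in $\Omega_N$ for all time.
\end{theorem}

\begin{theorem}[Hydrodynamic limit and error estimates]\label{thm:main}
Assume \textup{(V)} and \textup{(K)}. Let $Y$ be a classical solution of \eqref{contour} on $[0,T]$ with $\mathcal T=\mathcal T_\Theta$. There are $\kappa,c,C,N_0>0$, depending only on $V,\phi,a_0,\Theta,Y,T$, with the following property. Let $N\ge N_0$ and $N^{-\kappa}\le\eta\le c/\ln N$, and suppose that the law of $X(0)$ is at most $e^{N\eta}\nu_0$. Then
\begin{equation}\label{main1}
\mathbb P\Big(\sup_{t\in[0,T]}\dist(X(t),Y(t))>C\eta^{1/2}\Big)\le e^{-N\eta}.
\end{equation}
Moreover, for every $t\in[0,T]$ and every Borel set $\mathcal S\subset\Omega_N$,
\begin{equation}\label{main2}
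\mathbb P(X(t)\in\mathcal S)\le e^{CN\eta}\,\nu_t(\mathcal S)^{1/2}+e^{-N\eta}.
\end{equation}
\end{theorem}

In particular, a chain started from $\nu_0$ stays within $CN^{-\kappa/2}$ of $Y$, except with probability $\exp(-N^{1-\kappa})$.

\begin{corollary}[Convergence of the string, the bonds and the flow]\label{cor}
Assume \textup{(V)} and \textup{(K)}, and let $Y$ be as above. Suppose the relative entropy of the law of $X(0)$ with respect to $\nu_0$ is $o(N/\ln N)$. Then the following hold in probability as $N\to\infty$.
\begin{enumerate}
\item $\sup_{t\in[0,T]}\dist(X(t),Y(t))\to0$.
\item For each $t\in[0,T]$ and each continuous $\Phi$ on $\T\times(\R^2\setminus\{0\})$ with $|\Phi|\le C(1+|r|^2)$,
\[
\frac1N\sum_j\Phi(s_j,r_j(t))\to\int_\T\int_{\R^2}\Phi(s,r)\,\pi_{\nabla W(Y'(s,t))}(r)\,dr\,ds.
\]
\item For each $t\in[0,T]$, the elastically driven flow $u^N=G*\sum_jF_j\delta_\varepsilon(\cdot-X_j)$ satisfies $\int u^N\cdot\varphi\to\int u\cdot\varphi$ for all $\varphi\in C_c^\infty$. Here $u$ is the flow generated by $Y$.
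\end{enumerate}
\end{corollary}

\begin{remark}
The second statement shows that the bonds fluctuate at order one. The chain does not converge in the discrete $H^1$-norm, and it is not uniformly well-stretched. The noise also survives in the limiting equation, since in general $\mathcal T_\Theta\ne\mathcal V'$. See Section \ref{sec:disc}.
\end{remark}

\begin{remark}
Thermodynamic tension laws have been derived for one-dimensional chains with local dynamics and non-degenerate noise \cite{Olla,MO}, following \cite{GPV,Yau}. In \eqref{sde} every marker interacts with every other, and the noise degenerates when markers approach each other. A single bead--spring pair with such degenerate noise was studied in \cite{MMP}. To our knowledge, Theorem \ref{thm:main} is the first continuum limit for the stochastic immersed boundary model, and the first derivation of \eqref{contour} from a thermal particle system.
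\end{remark}

\subsection{Scheme of the proofs and organization of the paper}
Replacing $V$ by $V/\Theta$ and $t$ by $\Theta t$, we assume $\Theta=1$ until Section \ref{sec:disc}. Write the density of the chain as $g\psi_t$. For any vector field $b$ on $\Omega_N$, integration by parts formally gives
\begin{equation}\label{defR}
\frac d{dt}\int g^2\psi\le\int\mathcal R[b]\,g^2\psi,\qquad \mathcal R[b]=\frac N2\|\bar b-b\|_X^2-\frac{\dv(\psi b)}\psi-\partial_t\ln\psi .
\end{equation}
Here $\bar b=M\bar F$ is the marker velocity produced by the forces $\bar F_j=\tau_j-\tau_{j-1}$, and $\|b\|_X^2$ is the viscous dissipation needed to move the markers with velocities $b$. This is an $L^2$ version of Yau's relative entropy method \cite{Yau}, in the spirit of the exponential estimates in \cite{KOV}.

The main task is static: we must find $b$ for which $\mathcal R[b]$ is small. Our choice has three parts.
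\begin{itemize}
\item $\bmac$ is a smoothed Stokes flow generated at the actual positions of the markers. The exact flow cannot be used, because its gradient jumps across $Y$. Adapting a comparison velocity to the perturbed interface is an idea from the weak--strong uniqueness theory of Fischer and Hensel \cite{FH}.
\item $\bblk$ rearranges the markers inside short blocks and replaces the spring force by the entropic tension. It is an explicit substitute for the one-block estimate. Related integration by parts arguments appear in \cite{JM}.
\item $\bcol$ separates close pairs of markers by small straining flows, and compensates for the degeneracy of $M$. Its weight is suggested by the Lyapunov functions for two-point motions in \cite{BS}.
\end{itemize}
The bound on $\mathcal R[b]$ holds only near $Y$. We therefore kill the process outside a slowly growing neighborhood of $Y$, and use \eqref{defR} to show that killing is very unlikely.

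Section \ref{sec:wp} proves Theorem \ref{thm:wp}. Section \ref{sec:static} contains the static estimates, and Section \ref{sec:dyn} proves Theorem \ref{thm:main} and Corollary \ref{cor}. Section \ref{sec:disc} discusses the tension law and the remaining problems. Two auxiliary lemmas are proved in the Appendix.

\section{Global Well-posedness of the Stochastic Problem}\label{sec:wp}
We view functions on $\Omega_N$ as translation-invariant functions of $X$, so that $\sum_j\nabla_{X_j}g=0$. A vector field is a translation-invariant family $b=(b_j)$. It moves the bonds with velocities $N(b_{j+1}-b_j)$, and its divergence on $\Omega_N$ is $\dv b=\sum_j\nabla_{X_j}\cdot b_j$. Define
\[
\|b\|_X=\sup\Big\{\sum_jP_j\cdot b_j:\ P_j\in\R^2,\ \sum_jP_j=0,\ \langle P,MP\rangle\le1\Big\}.
\]

\begin{lemma}\label{lem:M}
For $X\in\Omega_N$, the matrix $M$ is positive definite on $\{\sum_jP_j=0\}$. If $v\in\dot H^1(\R^2)$ is divergence-free and $b_j=(\delta_\varepsilon*v)(X_j)$, then $\|b\|_X\le\|\nabla v\|_{L^2}$.
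\end{lemma}
\begin{proof}
Let $u_P=G*\sum_jP_j\delta_\varepsilon(\cdot-X_j)$. The Stokes equation gives $\langle P,MP\rangle=\|\nabla u_P\|_{L^2}^2$ and $\sum_jP_j\cdot b_j=\int\nabla u_P:\nabla v$. This proves the second claim. If $\nabla u_P=0$, then $\xi^\perp\cdot\sum_jP_je^{-i\xi\cdot X_j}$ vanishes near $\xi=0$, and hence everywhere. So $\sum_jP_j\delta(\cdot-X_j)$ is curl-free, which forces $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
The kernel $G^\varepsilon$ is even and of class $C^3$. It grows logarithmically and has bounded first and second derivatives. So \eqref{gen} is elliptic with locally Lipschitz coefficients, and a unique solution exists up to its exit time from $\Omega_N$.

The drift of $r$ is at most $C_{N,\varepsilon}(1+|r|)\ln(2+|r|)$, and its diffusion matrix is at most $C_{N,\varepsilon}\ln(2+|r|)$. Hence $\ln(e+|r|^2)$ is a Lyapunov function, and $|r|$ does not explode. While $|r|$ is bounded, $z=X_i-X_k$ has drift $O(|z|)$ and diffusion matrix $\frac4N(G^\varepsilon(0)-G^\varepsilon(z))=O(|z|^2)$. So $\ln|z|$ has bounded drift and variance rate, and $z$ does not reach zero.
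\end{proof}

Since the columns of $G^\varepsilon$ are divergence-free, the forward equation takes the form
\begin{equation}\label{forward}
\partial_tf=\dv\Big(M\big(N^{-1}\nabla f+f\nabla E\big)\Big).
\end{equation}

\section{Static Estimates}\label{sec:static}
In this section $t$ is fixed and $N$ is large. All constants are uniform in $t\in[0,T]$. A dot denotes $\partial_t$, and $|j-k|$ denotes cyclic distance. With $m=0$ in case (b), set
\[
\kappa=\frac1{100(m+a_0)},\qquad K=\lceil N^{2\kappa}\rceil,\qquad \alpha=\Big(\frac KN\Big)^{1/2},\qquad \rho=K^{-3},\qquad d=K^{-18}.
\]
Let $\gamma$ be a parameter with $N^{-\kappa}\le\gamma\le1/\ln N$. Constants do not depend on $\gamma$. We shall use
\begin{equation}\label{param}
\varepsilon\le\gamma,\qquad K^{-1}\le\gamma,\qquad \alpha\le\gamma^3,\qquad K^{36m+38}\le CN.
\end{equation}
In case (b) we also have $N\varepsilon/d\to0$.

Write $\sigma_j=\nabla V(r_j)-\tau_j$. Then
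\begin{equation}\label{divpsi}
\dv_\psi b:=\frac{\dv(\psi b)}\psi=\dv b-\sum_j\sigma_j\cdot N(b_{j+1}-b_j),\qquad \partial_t\ln\psi=\sum_j\dot\tau_j\cdot(r_j-y_j).
\end{equation}
The regularity of $Y$ implies that $y_j,\dot y_j,\tau_j,\dot\tau_j$ are bounded, and that $\bar F_j=N^{-1}F_Y(s_j)+O(N^{-2})$.

\subsection{Local Gibbs states and blocks}
Let $\mathbf E$ denote expectation under the product measure $\bigotimes_j\pi_{\tau_j}$ on $(\R^2)^N$, with no closure constraint. Thus $\mathbf Er_j=y_j$ and $\mathbf E\sigma_j=0$. The first lemma represents the time derivative of $\pi_{\tau_j}$ as a transport.

\begin{lemma}\label{lem:beta}
There are locally Lipschitz maps $\beta_j:\R^2\to\R^2$, continuous in $t$, such that
\[
|\beta_j|\le C,\qquad \dv\beta_j(r_j)=\sigma_j\cdot\beta_j(r_j)-\dot\tau_j\cdot(r_j-y_j),\qquad \mathbf E\beta_j(r_j)=\dot y_j.
\]
\end{lemma}

Divide the bonds into consecutive blocks $B=\{a,\dots,a'-1\}$ with $K\le|B|\le2K$. We call $X_a$ and $X_{a'}$ the \emph{anchors} of $B$, and the markers $X_j$ with $a<j<a'$ its \emph{interior} markers. Let $\langle\cdot\rangle_B$ denote the average over $j\in B$. With $C_1$ a large constant, define
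\[
e_B=|B|\Big(|\langle r-y\rangle_B|^2+|\langle\sigma\rangle_B|^2+|\langle\beta-\dot y\rangle_B|^2\Big)+\Big(\sum_{j\in B}|r_j|^2-C_1|B|\Big)_+,\qquad \E=\frac1N\sum_Be_B .
\]
The quantity $\E=\E_t(X)$ measures the distance from local equilibrium.

\begin{lemma}\label{lem:gibbs}
If $\Phi_1,\Phi_2\ge0$ are functions of the bonds, each independent of at least one bond, then
\begin{equation}\label{halves}
\int\Phi_1\Phi_2\,\psi\le C\big(\mathbf E\Phi_1^2\cdot\mathbf E\Phi_2^2\big)^{1/2}.
\end{equation}
Moreover, $e^{-N^{2/3}}\le\int\psi\le C$ and $\int(1+|r|^2)^4\psi\le N^C$. For suitable constants $C_1$ and $c_0\in(0,1)$,
\begin{equation}\label{tail}
\int_{\{\E>\gamma\}}\psi\le e^{-c_0N\gamma/2}.
\end{equation}
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Statement of the static estimate}
\begin{proposition}\label{prop:static}
There is a locally bounded vector field $b$ on $\Omega_N$, with locally bounded distributional divergence, such that
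\begin{align}
\mathcal R[b]&\le C_*N\gamma&&\text{on }\{\E\le\gamma\},\label{good}\\
\mathcal R[b]&\le N^2(1+|r|^2)&&\text{on }\Omega_N.\label{crude}
\end{align}
The constant $C_*$ does not depend on $N$, $\gamma$ or $t$.
\end{proposition}

We shall take $b=\bmac+\bblk+\bcol$. The three fields are constructed in the next subsections.

\subsection{The macroscopic field}
Fix a smooth, even, nonnegative $\omega$ supported in the unit disc with integral one. Put $\omega_\gamma=\gamma^{-2}\omega(\cdot/\gamma)$ and $G_\gamma=\omega_\gamma*G^\varepsilon$. Since $\varepsilon\le\gamma$, this is a mollification of $G$ at scale $\gamma$, and
\begin{equation}\label{kernel}
\begin{gathered}
|\nabla^nG_\gamma(x)|\le\frac C{(\gamma+|x|)^n}\quad(n=1,2,3),\qquad |(G_\gamma-G)(x)|\le C\ln\Big(1+\frac\gamma{|x|}\Big),\\
|\nabla^n(G_\gamma-G)(x)|\le\frac{C\gamma}{|x|^n(\gamma+|x|)}\quad(n=1,2).
\end{gathered}
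\end{equation}
Define
\[
w(x)=\sum_kG_\gamma(x-X_k)\bar F_k,\qquad \bmac_j=w(X_j).
\]
The columns of $G_\gamma$ are divergence-free, so $\dv\bmac=0$.

Let $Z:\T\to\R^2$ be the piecewise affine interpolant of the values $X_a-Y(s_a)$ at the anchors, and let $\tilde X=Y+Z$. For $B=\{a,\dots,a'-1\}$ and $j\in B$, set
\begin{gather*}
A(s)=\int_\T\nabla G_\gamma(\tilde X(s)-\tilde X(s'))F_Y(s')\,ds',\qquad A_B=A(s_a),\\
H_j=\sigma_j\cdot A_Br_j-\dot\tau_j\cdot(r_j-y_j).
\end{gather*}
Here $\nabla G_\gamma(x)F$ is the Jacobian matrix of $x\mapsto G_\gamma(x)F$. The matrix $A_B$ is traceless and depends only on the anchors.

Suppose $\E\le\gamma$. The slope of $Z$ on $B$ is $\langle r-y\rangle_B$. Also $N^{-1}\sum_{j\in B}|r_j|\le C\alpha$, by the Cauchy--Schwarz inequality and $e_B\le N$. Hence
\begin{equation}\label{close}
\|Z'\|_{L^2}^2\le\gamma,\qquad |r|^2\le CN,\qquad |X_j-\tilde X(s)|\le C\alpha\quad(a\le j\le a',\ s_a\le s\le s_{a'}).
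\end{equation}

\begin{lemma}\label{lem:mac}
If $\E\le\gamma$, then
\begin{gather}
|A_B|\le C,\qquad \sum_B\sum_{j\in B}|\dot y_j-A_By_j|^2\le CN\gamma,\label{mac1}\\
-\dv_\psi\bmac-\partial_t\ln\psi\le\sum_jH_j+CN\gamma,\label{mac2}\\
\|\bar b-\bmac\|_X^2\le C\gamma.\label{mac3}
\end{gather}
\end{lemma}

\begin{proof}
Write $F=F_Y$ and $\Delta_hY=Y(s)-Y(s+h)$ for $|h|\le\frac12$, and likewise for $Z$.
\setcounter{step}{0}
\begin{step}[The exact string]
Let $A^0$ be defined like $A$, with $Y$ in place of $\tilde X$. Since $\nabla G_\gamma$ is odd, $\int\nabla G_\gamma(-hY'(s))F(s)\,dh=0$. By \eqref{stretch} and \eqref{kernel}, this integrand differs from $\nabla G_\gamma(\Delta_hY)F(s+h)$ by a bounded amount. Hence $|A^0|\le C$.

Next, $A^0Y'=\partial_s\int G_\gamma(\Delta_hY)F(s+h)\,dh$. By \eqref{contour}, $\dot Y'$ is the same expression with $G$ in place of $G_\gamma$. Differentiating under the integral and using $|\Delta_hY'|\le C|h|$, we find
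\[
|A^0Y'-\dot Y'|\le C\int_{-1/2}^{1/2}\Big[\frac\gamma{\gamma+|h|}+\ln\Big(1+\frac\gamma{|h|}\Big)\Big]dh\le C\gamma^{1/2}.
\]
\end{step}

\begin{step}[The perturbed string]
By \eqref{close},
\[
|\Delta_hZ|\le(\gamma|h|)^{1/2}\le\tfrac\lambda2|h|+C\gamma,\qquad \|\Delta_hZ\|_{L^2}\le\gamma^{1/2}|h|.
\]
Thus $\gamma+|\Delta_hY+\theta\Delta_hZ|\ge c(\gamma+|h|)$ for $\theta\in[0,1]$, and
\[
|A-A^0|\le C\int\frac{(\gamma|h|)^{1/2}}{(\gamma+|h|)^2}\,dh\le C.
\]

To estimate $A-A^0$ in $L^2$, expand to first order in $\Delta_hZ$. The Taylor remainder contributes at most $C\int\gamma|h|^{3/2}(\gamma+|h|)^{-3}dh\le C\gamma^{1/2}$. Since $\nabla^2G$ is even and homogeneous of degree $-2$, the kernel of the linear term is
\[
\nabla^2G_\gamma(\Delta_hY)F(s+h)=\frac{\one_{|h|>\gamma}}{h^2}\,\nabla^2G(Y'(s))F(s)+O\Big(\frac\gamma{(\gamma+|h|)^3}+\frac1{\gamma+|h|}\Big).
\]
The $O$-term contributes at most $C\gamma^{1/2}$, by Minkowski's inequality. The main term is a bounded function of $s$ applied to $\int_{\gamma<|h|<1/2}h^{-2}\Delta_hZ\,dh$. This operator has Fourier multiplier $\int_{\gamma<|h|<1/2}h^{-2}(1-\cos2\pi nh)\,dh\le C|n|$, so its contribution is at most $C\|Z'\|_{L^2}$. Altogether,
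\begin{equation}\label{Acont}
\|A\|_{L^\infty}\le C,\qquad \|AY'-\dot Y'\|_{L^2}^2\le C\gamma .
\end{equation}
\end{step}

\begin{step}[Back to the markers]
We use $|\nabla^2G_\gamma|\le C\gamma^{-2}$, \eqref{close} and \eqref{param}. For $s\in[s_a,s_{a'}]$ and $x$ on the polygon through $X_a,\dots,X_{a'}$, they give
\[
|A(s)-A_B|+|\nabla w(x)-A_B|\le C\gamma^{-2}\alpha\le C\gamma .
\]
Together with \eqref{Acont}, this proves \eqref{mac1}. It also gives $N(\bmac_{j+1}-\bmac_j)=A_Br_j+O(\gamma|r_j|)$. Now \eqref{mac2} follows from \eqref{divpsi} and $|r|^2\le CN$.
\end{step}

\begin{step}[The cost of smoothing]
Apply Lemma \ref{lem:M} with $v=u_{\bar F}-\omega_\gamma*u_{\bar F}$. Since $\phi\in C^1_c$, we have $|\hat\phi(\xi)|^2\le C\min\{1,|\xi|^{-1}\}$. Therefore
\[
\|\bar b-\bmac\|_X^2\le C\int_{\R^2}\min\Big\{\gamma^2,\frac1{|\xi|^2},\frac1{\varepsilon|\xi|^3}\Big\}\Big|\sum_k\bar F_ke^{-i\xi\cdot X_k}\Big|^2d\xi .
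\]
The minimum is at most $C\int_0^\gamma\min\{1,\ell/\varepsilon\}\,\ell\,e^{-\ell^2|\xi|^2}d\ell$. Integrating in $\xi$ and using $|\bar F_k|\le C/N$, we get
\begin{equation}\label{Iell}
\|\bar b-\bmac\|_X^2\le C\int_0^\gamma\min\Big\{\frac1\ell,\frac1\varepsilon\Big\}I(\ell)\,d\ell,\qquad I(\ell)=\frac1{N^2}\sum_{j,k}e^{-|X_j-X_k|^2/4\ell^2}.
\end{equation}

With $h=|s_j-s_k|$, \eqref{close} gives $|X_j-X_k|\ge\lambda h-|Z(s_j)-Z(s_k)|-C\alpha$. We sort the pairs into three classes.
\begin{itemize}
\item Pairs with $h\le4C\alpha/\lambda$ form a fraction $O(\alpha)$ of all pairs.
\item Pairs with $|Z(s_j)-Z(s_k)|>\lambda h/2$ must have $h\le4\gamma/\lambda^2$. For each fixed lag $h$ we have $N^{-1}\sum_j|Z(s_j+h)-Z(s_j)|^2\le\gamma h^2$, so at most a fraction $4\gamma/\lambda^2$ of the indices $j$ qualify. These pairs form a fraction $O(\gamma^2)$.
\item All other pairs satisfy $|X_j-X_k|\ge\lambda h/4>0$. They contribute $O(\ell)$ to $I(\ell)$.
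\end{itemize}
Thus $I(\ell)\le C(\ell+\alpha+\gamma^2)$, and \eqref{Iell} is at most $C\gamma+C\gamma^2\ln N\le C\gamma$.\qedhere
\end{step}
\end{proof}

\subsection{Moving individual markers}
Let $\mathsf a(x)=e+\mathsf Sx$ be an affine field with $\operatorname{tr}\mathsf S=0$, and put $|\mathsf a|=|e|+|\mathsf S|$. Write $\mathsf a=\nabla^\perp\Psi$ with $\Psi(0)=0$. Fix a smooth $\chi_0$ that equals $1$ for $|x|\le\frac23$ and $0$ for $|x|\ge\frac34$. For $\varrho\in\{d/2,\rho\}$, define
\[
\mathsf v_\varrho[\mathsf a]=\nabla^\perp(\chi_0\Psi)\ \text{ in case (a)},\qquad \mathsf v_\varrho[\mathsf a]=\delta_{N\varepsilon/\varrho}*\nabla^\perp(\chi_0\Psi)\ \text{ in case (b)}.
\]
In both cases $\mathsf v_\varrho[\mathsf a]$ is smooth, divergence-free, linear in $\mathsf a$, and compactly supported in the open unit disc. It is bounded by $C|\mathsf a|$ and equals $\mathsf a$ for $|x|\le\frac12$. In case (b) this uses $N\varepsilon/\varrho\to0$ and the evenness of $\phi$.

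\begin{lemma}\label{lem:cost}
Let $b_j=N^{-1}\sum_i\mathsf v_\varrho[\mathsf a_i](N(X_j-z_i)/\varrho)$. Suppose no point lies in more than $n$ of the open discs with centers $z_i$ and radius $\varrho/N$. Then
\[
\|b\|_X^2\le CK^{36m}\,\frac n{N^2}\sum_i|\mathsf a_i|^2 .
\]
\end{lemma}
\begin{proof}
Let $\tilde v(x)=N^{-1}\sum_i\nabla^\perp(\chi_0\Psi_i)(N(x-z_i)/\varrho)$. By scaling and the overlap bound,
\[
\|\nabla^{k+1}\tilde v\|_{L^2}^2\le C(N/\varrho)^{2k}\,nN^{-2}\sum_i|\mathsf a_i|^2,\qquad 0\le k\le m.
\]
In case (b), apply Lemma \ref{lem:M} with $v=\tilde v$. In case (a), apply it to the solution of $\delta_\varepsilon*v=\tilde v$, defined by division in Fourier space. This solution satisfies $\|\nabla v\|_{L^2}\le C(\|\nabla\tilde v\|_{L^2}+\varepsilon^m\|\nabla^{m+1}\tilde v\|_{L^2})$, and $N\varepsilon/\varrho\le CK^{18}$.
\end{proof}

\subsection{The block field}
For $j\in B$ let $\zeta_j=\beta_j(r_j)-A_Br_j$. Define $b^B$ to vanish on all markers except the interior ones of $B$, and to satisfy
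\[
N(b^B_{j+1}-b^B_j)=\zeta_j-\langle\zeta\rangle_B,\qquad j\in B .
\]
This is consistent, because the right side sums to zero over $B$. The field $b^B$ fixes all anchors, so $A_B$ is constant along it.

Since $\operatorname{tr}A_B=0$, Lemma \ref{lem:beta} gives $H_j=\dv\beta_j-\sigma_j\cdot\zeta_j$. Computing in the bond variables, we also have $\dv b^B=(1-|B|^{-1})\sum_{j\in B}\dv\beta_j$. By \eqref{divpsi}, we obtain the exact identity
\begin{equation}\label{identity}
\sum_{j\in B}H_j-\dv_\psi b^B=\langle\dv\beta\rangle_B-|B|\,\langle\sigma\rangle_B\cdot\langle\zeta\rangle_B .
\end{equation}
The last term is quadratic in block averages. This is the point at which the entropic tension replaces the spring force.

We switch $b^B$ off where it is too costly. Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $R'=4\sqrt{2(C_1+1)}$, and let $R\ge2$ be a constant to be chosen. Set $\chi_B=\chi_B^1\chi_B^2\chi_B^3$, where:
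\begin{itemize}
\item $\chi_B^1$ is the indicator that $N|X_k-X_a|>R'K$ whenever $|k-a|>RK$, and that $|r_k|\le K$ for all $k\notin B$ with $|k-a|\le RK+1$;
\item $\chi_B^2=\vartheta\big(\langle|r|^2\rangle_B/(C_1+1)\big)$;
\item $\chi_B^3=\prod\big(1-\vartheta(N|X_i-X_k|/d)\big)$, the product being over interior markers $i$ of $B$ and all $k\ne i$ with $|k-a|\le RK$.
\end{itemize}
The sharp cutoff $\chi_B^1$ does not involve the interior markers of $B$. It therefore produces no term in $\dv(\chi_Bb^B)$.

If $\chi_B^2\ne0$, then $N|X_i-X_a|\le R'K/2$ for every interior $i$. So if $\chi_B\ne0$, each interior marker is at distance more than $d/N$ from all other markers. Define
\[
\bblk=\sum_B\chi_Bb^B .
\]
Let $\mathcal C$ be the set of \emph{close pairs}. These are the pairs $(i,k)$ that occur in some $\chi_B^3$ with $\chi_B^1\chi_B^2\ne0$ and satisfy $N|X_i-X_k|\le2d$.

\begin{lemma}\label{lem:blk}
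For a suitable $R$, if $\E\le\gamma$, then
\[
\|\bblk\|_X^2\le\frac CK,\qquad \sum_jH_j-\dv_\psi\bblk\le CN\gamma+\frac{CK}d\,\#\mathcal C .
\]
\end{lemma}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Cost]
Where $\chi_B^2\ne0$, \eqref{mac1} gives $N|b_j^B|\le CK$. Apply Lemma \ref{lem:cost} with $\varrho=d/2$ and $n=1$, using one constant field centered at each moving marker. This gives $\|\bblk\|_X^2\le CK^{36m+2}/N\le C/K$.
\end{step}

\begin{step}[Quiet blocks]
Let $c_1=\min\{1,\lambda^2/100\}$. Call $B$ \emph{quiet} if $\sum_{B'\in J}e_{B'}\le c_1K\,\#J$ for every cyclic interval $J$ of blocks that contains $B$. By the maximal inequality, at most $CN\gamma/K$ blocks are not quiet. We claim that $\chi_B^1=\chi_B^2=1$ when $B$ is quiet.

First, $e_B\le|B|$, so $\chi_B^2=1$. Next let $n=|k-a|\ge K$. The bonds between $a$ and $k$ lie in an interval $J\ni B$ with $\#J\le3n/K$, so $\sum_Je_{B'}\le3c_1n$. They consist of complete blocks and at most one partial block. By the Cauchy--Schwarz inequality, the sum of $r_j-y_j$ over the complete blocks is at most $\sqrt{3c_1}\,n$ in norm. Over the partial block it is at most $CK+\sqrt{6c_1}\,n$. By \eqref{stretch},
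\[
N|X_k-X_a|\ge\lambda n-5\sqrt{c_1}\,n-CK\ge\tfrac\lambda2n-CK .
\]
We fix $R$ so that this exceeds $R'K$ for $n>RK$. Finally, the bonds with $|k-a|\le RK+1$ satisfy $|r_k|^2\le2C_1K+C(R)K\le K^2$. So $\chi^1_B=1$.
\end{step}

\begin{step}[Divergence]
By \eqref{identity},
\[
\sum_{j\in B}H_j-\dv_\psi(\chi_Bb^B)=(1-\chi_B)\sum_{j\in B}H_j+\chi_B\big(\langle\dv\beta\rangle_B-|B|\langle\sigma\rangle_B\cdot\langle\zeta\rangle_B\big)-b^B\cdot\nabla\chi_B .
\]
Let $n_B$ be the number of close pairs whose first member is interior to $B$.

For the first term, $|\sum_{j\in B}H_j|\le C(K+e_B)$. The blocks that are not quiet therefore contribute at most $CN\gamma$ in total. For a quiet block, $1-\chi_B\le n_B$, and the term is at most $CKn_B$.

For the second term, write
\[
\langle\zeta\rangle_B=\langle\beta-\dot y\rangle_B-A_B\langle r-y\rangle_B+\langle\dot y-A_By\rangle_B .
\]
Since $|\dv\beta_j|\le C(1+|r_j|)$, the term is at most $C+Ce_B+\sum_{j\in B}|\dot y_j-A_By_j|^2$.

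In the third term, the derivative of $\chi_B^2$ contributes at most $C\langle|r|\,|\zeta-\langle\zeta\rangle_B|\rangle_B\le C$. The derivative of $\chi_B^3$ contributes at most $CKn_B/d$.

Summing over the at most $N/K\le N\gamma$ blocks and using \eqref{mac1} completes the proof.\qedhere
\end{step}
\end{proof}

\subsection{The field that separates close pairs}
\begin{lemma}\label{lem:col}
There is a locally bounded field $\bcol$, with locally bounded divergence, such that on all of $\Omega_N$,
\[
\|\bcol\|_X^2\le\frac CK,\qquad -\dv_\psi\bcol\le-\frac{cK^2}d\,\#\mathcal C+\frac{CN}K .
\]
\end{lemma}

\begin{proof}
Fix $i$ and write $x_l=N(X_l-X_i)$. Let $\mathcal I_i$ be the event that every $l$ with $|x_l|<2\rho$ satisfies
\[
|l-i|\le(R+2)K\qquad\text{and}\qquad |x_{l\pm1}|<K+1 .
\]
If $(i,k)\in\mathcal C$, then $\mathcal I_i$ holds and $|k-i|\le(R+2)K$. This follows from the definitions of $\chi_B^1$ and $\chi_B^2$.

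For $0<|k-i|\le(R+2)K$, define
\begin{gather*}
q(\ell)=\Big(1+\frac{\ell^2}{d^2}\Big)^{-3/4}\vartheta\Big(\frac{4\ell}\rho\Big),\qquad \mathsf S=2\frac{x_k\otimes x_k}{|x_k|^2}-Id,\\
b^{ik}_l=\frac{\one_{\mathcal I_i}}N\,q(|x_k|)\,\rho\,\mathsf v_\rho[\mathsf S]\Big(\frac{x_l}\rho\Big).
\end{gather*}
Without the indicator, this field is smooth on $\Omega_N$. Its flow fixes $X_i$, fixes the markers with $|x_l|\ge\rho$, and keeps the other markers inside $\{|x|<\rho\}$. So the flow preserves $\mathcal I_i$, and the indicator produces no term in the distributional divergence.

We now compute the divergence on $\mathcal I_i$. The $i$-th component of $b^{ik}$ is zero. The components with $l\ne i,k$ contribute nothing, because $\mathsf v_\rho[\mathsf S]$ is divergence-free. Since $q$ vanishes for $\ell\ge\rho/2$ and $\mathsf Sx_k=x_k$, we have $Nb_k^{ik}=q(|x_k|)x_k$. With $\ell=|x_k|$, it follows that
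\[
\dv b^{ik}=2q(\ell)+\ell q'(\ell)\ge\tfrac12q(\ell)-C(d/\rho)^{3/2}.
\]
At most $CK$ markers move, each with $N|b^{ik}_l|\le Cq\rho$, and their adjacent bonds have length at most $K+2$. The second term of $\dv_\psi b^{ik}$ in \eqref{divpsi} is therefore at most $Cq\rho K^2\le q/4$ in absolute value. Thus
\begin{equation}\label{hardy}
\dv_\psi b^{ik}\ge\one_{\mathcal I_i}\Big(\tfrac14q(|x_k|)-C(d/\rho)^{3/2}\Big).
\end{equation}

Set $\bcol=K^2d^{-1}\sum_{i,k}b^{ik}$. The sum has at most $CNK$ terms, and $q\ge5^{-3/4}$ on close pairs. Since $K^2d^{-1}\cdot K\cdot(d/\rho)^{3/2}=K^{-3/2}$, \eqref{hardy} gives the second estimate.

For the first, apply Lemma \ref{lem:cost} with $\varrho=\rho$ and amplitudes at most $CK^2d^{-1}\rho=CK^{17}$. If $\mathcal I_i$ holds, the disc around $X_i$ meets the discs of at most $CK$ markers. Each marker is the center of at most $CK$ fields, so $n\le CK^2$. The cost is at most
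\[
CK^{36m}\cdot K^2N^{-2}\cdot NK\cdot K^{34}=CK^{36m+37}/N\le C/K .\qedhere
\]
\end{proof}

\subsection{Proof of the static estimate}
\begin{proof}[Proof of Proposition \ref{prop:static}]
Let $b=\bmac+\bblk+\bcol$. On $\{\E\le\gamma\}$, Lemmas \ref{lem:mac}, \ref{lem:blk} and \ref{lem:col} give $\|\bar b-b\|_X^2\le C\gamma$ and
\[
-\dv_\psi b-\partial_t\ln\psi\le CN\gamma+\frac{CK-cK^2}d\,\#\mathcal C\le CN\gamma .
\]
This proves \eqref{good}.

On all of $\Omega_N$ we still have $|A_B|+|\nabla w|\le C/\gamma$ and $I(\ell)\le1$. The same formulas then give
\begin{gather*}
\|\bar b-\bmac\|_X^2\le C\ln N,\qquad \|\bblk\|_X^2\le\frac C{\gamma^2K},\\
|\dv_\psi\bmac|+|\partial_t\ln\psi|\le\frac C\gamma(N+|r|^2),\qquad |\dv_\psi(\chi_Bb^B)|\le\frac{CK^3}{\gamma d}.
\end{gather*}
Together with Lemma \ref{lem:col}, these imply \eqref{crude}.
\end{proof}

\section{Hydrodynamic Limit and Dynamic Error Estimates}\label{sec:dyn}
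\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Let
\[
\gamma_t=\frac{64}{c_0}\,\eta\,e^{\mu t},\qquad \mu=\frac{16C_*}{c_0}.
\]
Choose the constant $c$ in the theorem so that $\gamma_T\le1/\ln N$. Then Section \ref{sec:static} applies at time $t$ with $\gamma=\gamma_t$. Define a killing rate and the law of the surviving chain by
\[
\Lambda_t=N^2(1+|r|^2)\,\one_{\{\E_t>\gamma_t\}},\qquad \int_{\mathcal S}f_t=\mathbb E\Big[e^{-\int_0^t\Lambda_{t'}(X(t'))dt'};\ X(t)\in\mathcal S\Big].
\]
Write $f_t=g_t\psi_t$.

\setcounter{step}{0}
\begin{step}[The weighted $L^2$-estimate]
We first also kill the process when it leaves a smooth domain $D\Subset\Omega_N$. On $D$ the generator is uniformly elliptic and $\Lambda$ is bounded. By the Feynman--Kac formula, $f$ is then the weak solution in $L^2_tH_0^1(D)$ of \eqref{forward} with $-\Lambda f$ added on the right.

Since $\nabla\ln\psi=-N\nabla E-N\bar F$, we have $N^{-1}\nabla f+f\nabla E=\psi(N^{-1}\nabla g-g\bar F)$. Testing the equation with $g$ gives, for almost every $t$,
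\[
\frac d{dt}\int g^2\psi=\int\Big[-\frac2N\langle\nabla g,M\nabla g\rangle+2g\,\bar b\cdot\nabla g-g^2(\partial_t\ln\psi+2\Lambda)\Big]\psi .
\]
Let $b$ be the field of Proposition \ref{prop:static} at that time. Then
\[
\int2g\,b\cdot\nabla g\,\psi=-\int g^2(\dv_\psi b)\,\psi,\qquad 2g(\bar b-b)\cdot\nabla g\le\frac2N\langle\nabla g,M\nabla g\rangle+\frac N2g^2\|\bar b-b\|_X^2 .
\]
By \eqref{good} and \eqref{crude},
\[
\frac d{dt}\int g^2\psi\le\int(\mathcal R[b]-2\Lambda)\,g^2\psi\le C_*N\gamma_t\int g^2\psi .
\]

The hypothesis on $X(0)$ and Lemma \ref{lem:gibbs} give $\int g_0^2\psi_0\le\sup g_0\le e^{2N\eta}$. Integrate in time and let $D\uparrow\Omega_N$. By Theorem \ref{thm:wp} and monotone convergence, we obtain
\begin{equation}\label{L2}
\int g_t^2\psi_t\le\exp\Big(2N\eta+\frac{C_*N\gamma_t}\mu\Big)\le e^{c_0N\gamma_t/8}.
\end{equation}
\end{step}

\begin{step}[Killing is unlikely]
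By Lemma \ref{lem:gibbs} and the Cauchy--Schwarz inequality, $\|\Lambda_t\|_{L^2(\psi_t)}\le N^Ce^{-c_0N\gamma_t/8}$. Combining this with \eqref{L2}, the probability of being killed by time $T$ is
\[
\int_0^T\!\!\int\Lambda_tg_t\psi_t\,dt\le N^C\int_0^Te^{-c_0N\gamma_t/16}\,dt\le e^{-3N\eta}.
\]
Consequently, for every Borel set $\mathcal S$,
\[
\mathbb P(X(t)\in\mathcal S)\le e^{c_0N\gamma_t/16}\Big(\int_{\mathcal S}\psi_t\Big)^{1/2}+e^{-3N\eta}.
\]
Since $\int\psi_t\le C$, this proves \eqref{main2}. Taking $\mathcal S=\{\E_t>\gamma_t\}$ and using \eqref{tail}, we also get
\begin{equation}\label{fixedtime}
\mathbb P\big(\E_t(X(t))>\gamma_t\big)\le2e^{-3N\eta}.
\end{equation}
\end{step}

\begin{step}[Uniformity in time]
If $\E_t\le\gamma_t$, then \eqref{close} gives $\dist(X(t),Y(t))\le C\eta^{1/2}$ and $|r|\le CN^{1/2}$. While $|r|\le N$, each $X_j-X_0$ has drift at most $N^2$ and variance rate at most $1$.

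Start from a configuration with $|r|\le CN^{1/2}$. By the exponential martingale inequality, with probability at least $1-e^{-N}$, no $X_j-X_0$ moves by more than $N^{-2}$ within time $N^{-10}$. Such motion keeps $|r|\le N$. Now apply \eqref{fixedtime} on a time grid of mesh $N^{-10}$. A union bound gives \eqref{main1}, because $CN^{10}(2e^{-3N\eta}+e^{-N})\le e^{-N\eta}$.\qedhere
\end{step}
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
\begin{proof}
Let $\mathrm{Ent}$ be the initial relative entropy. Choose $\eta\ge N^{-\kappa}$ with $\eta\ln N\to0$ and $\mathrm{Ent}=o(N\eta)$. The initial density with respect to $\nu_0$ exceeds $\frac12e^{N\eta}$ with probability at most $(\mathrm{Ent}+1)/(N\eta-\ln2)$, which tends to zero. After conditioning on the complementary event, Theorem \ref{thm:main} applies. This gives the first statement.

For the second, put $\Phi_j=\Phi(s_j,r_j)-\mathbf E\Phi(s_j,r_j)$. These variables have uniformly bounded exponential moments. Splitting the sum in two and using \eqref{halves}, we get $\int e^{\theta\sum_j\Phi_j}\psi_t\le Ce^{C\theta^2N}$ for small $|\theta|$. So for each $a>0$ there is $c_a>0$ with $\nu_t(|\sum_j\Phi_j|>aN)\le e^{-c_aN}$ for large $N$. Apply \eqref{main2} and use $\eta\to0$. The averages $N^{-1}\sum_j\mathbf E\Phi(s_j,r_j)$ converge to the stated integral by dominated convergence.

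For the third, let $v=G*\varphi$. This field is divergence-free and has bounded first and second derivatives. By summation by parts and the first two statements,
\[
\int u^N\cdot\varphi=\sum_jF_j\cdot(\delta_\varepsilon*v)(X_j)=-\frac1N\sum_j\nabla V(r_j)\cdot\nabla v(Y(s_j))\,r_j+o(1).
\]
For any matrix $A$, integration by parts gives
\[
\int\nabla V(r)\cdot Ar\,\pi_\tau(r)\,dr=\tau\cdot A\nabla W^*(\tau)+\operatorname{tr}A .
\]
Since $\dv v=0$, the limit is $-\int_\T\nabla W(Y')\cdot\partial_s[v(Y)]\,ds=\int_\T F_Y\cdot v(Y)\,ds=\int u\cdot\varphi$.
\end{proof}

\section{Discussion}\label{sec:disc}
\subsection{The entropic tension revisited}
For Hookean springs, $\mathcal V(\ell)=\frac k2\ell^2$, the measures $\pi_\tau$ are Gaussian and $\mathcal T_\Theta(\ell)=k\ell$ at every temperature. The limit is then the problem studied in \cite{LT,MRS,Tong}. The thermal fluctuations do carry a stress of order one. As the last proof shows, that stress is isotropic and is absorbed by the pressure.

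For springs with a rest length, $\mathcal V(\ell)=\frac k2(\ell-\ell_0)^2$, the outcome is different. The formal continuum limit has tension $k(\ell-\ell_0)$. Where the string is compressed this is negative, and normal perturbations grow at a rate proportional to their wave number. The true limit has the positive tension $\mathcal T_\Theta$, so Theorem \ref{thm:main} applies to compressed strings as well.

By Laplace's method, $W^*(\tau)\to\ell_0|\tau|+|\tau|^2/2k$ as $\Theta\to0$, and hence
\[
\mathcal T_\Theta(\ell)\to k(\ell-\ell_0)_+ .
\]
So even at low temperature the formal law is not recovered under compression. The chain crumples at the scale of the markers and goes slack.

\subsection{Future problems}
Our model keeps the fluid continuous and overdamped. We have not treated an Eulerian grid, time stepping, or fluid inertia. The exponent $\kappa$ is far from optimal; the equilibrium fluctuations suggest an error of order $N^{-1/2}$. Initial data far from local equilibrium would require an analysis of the initial layer.

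When $\varepsilon$ is comparable to $1/N$, assumption (K) excludes kernels whose Fourier transform has zeros or decays faster than every power. This includes the four-point kernel of \cite{Peskin}. The condition on $\hat\phi$ enters only through Lemma \ref{lem:cost}, and it would be interesting to remove it. Finally, the estimate $|\Delta_hZ|\le(\gamma|h|)^{1/2}$ is special to curves, so membranes in three dimensions need a new argument.

\appendix
\section{Proofs of Auxiliary Results}
By (V), the densities $\pi_{\tau_j}$ are at most $Ce^{-c|r|^2}$ and are bounded below on compact sets. Both bounds are uniform in $j$, $N$ and $t$.

\begin{proof}[Proof of Lemma \ref{lem:beta}]
Drop the index $j$. Let $Q(x)=\dot\tau\cdot(x-y)\,\pi_\tau(x)$, which has integral zero. Following Bogovski\u{\i} \cite{Bog}, set
\[
J(x)=\int_{\R^2}\omega(z)\,(x-z)\int_1^\infty Q(z+\theta(x-z))\,\theta\,d\theta\,dz,\qquad \beta=J/\pi_\tau .
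\]
For a test function $\varphi$, the substitution $x'=z+\theta(x-z)$ gives
\[
\int J\cdot\nabla\varphi=\iint\omega(z)Q(x')\big(\varphi(x')-\varphi(z)\big)\,dx'\,dz=\int Q\varphi .
\]
Thus $\dv J=-Q$, which is the stated equation for $\beta$.

Both $Q$ and $\nabla Q$ have Gaussian decay. After changing variables from $z$ to $x-z$, we may differentiate under the integral, at the cost of the integrable singularity $|x-z|^{-1}$. So $J$ and $\beta$ are locally Lipschitz. They also depend continuously on $(\tau,\dot\tau)$.

With $\ell_1=|x-z|$ and $e=(x-z)/\ell_1$,
\[
|J(x)|\le\int\frac{\omega(z)}{\ell_1}\int_{\ell_1}^\infty|Q(z+\ell e)|\,\ell\,d\ell\,dz .
\]
This is uniformly bounded on compact sets. For large $|x|$, (V) gives $\partial_\ell\ln\pi_\tau(z+\ell e)\le-c\ell$ for $\ell\ge\ell_1$. The inner integral is then at most
\[
C\pi_\tau(x)\int_{\ell_1}^\infty\ell^2e^{-c(\ell^2-\ell_1^2)/2}\,d\ell\le C\ell_1\pi_\tau(x).
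\]
Hence $|\beta|\le C$. Finally, $\int\beta\,\pi_\tau=\int J=\int x\,Q=\nabla^2W^*(\tau)\dot\tau=\dot y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gibbs}]
Any $N-1$ of the bonds are coordinates on $\Omega_N$, and they all give the same measure. Suppose $\Phi\ge0$ does not depend on $r_k$. Bounding the factor $\pi_{\tau_k}$ by a constant, we get $\int\Phi\psi\le C\,\mathbf E\Phi$. This gives $\int\psi\le C$ and, by the Cauchy--Schwarz inequality, \eqref{halves}. It also gives the moment bound, since one bond is minus the sum of the others.

The mass $\int\psi$ is the density of $\sum_jr_j$ at the origin under the product measure. Let $n=\lceil N^{1/2}\rceil$. Since $\sum_jy_j=0$, Chebyshev's inequality shows that the first $N-n$ bonds have a sum of size at most $Cn$ with probability at least $\frac12$. The sum of the last $n$ bonds has density at least $(c/n^2)^n$ at any point $z$ with $|z|\le Cn$. To see this, restrict $n-1$ of them to lie within $1/n$ of $z/n$. Thus $\int\psi\ge\frac12(c/n^2)^n\ge e^{-N^{2/3}}$.

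Under the product measure, the vectors $(r_j-y_j,\ \sigma_j,\ \beta_j-\dot y_j)$ are independent, centered and uniformly sub-Gaussian. So the first part of $e_B$ has a uniformly bounded exponential moment. Also $\mathbf E\exp(c\sum_{j\in B}|r_j|^2)\le e^{C|B|}$, so the same is true of the second part when $C_1=C/c$. Hence $\mathbf Ee^{2c_0e_B}\le2$ for some $c_0\in(0,1)$.

Split the blocks into two nonempty groups and use \eqref{halves}. This gives $\int e^{c_0N\E}\psi\le C2^{N/K}$. Since $N/K=o(N\gamma)$, Chebyshev's inequality yields \eqref{tail}.
\end{proof}

\end{document}
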